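\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1.2in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Wass}{\mathcal{W}_2}
\DeclareMathOperator{\Var}{Var}

\begin{document}
\title[Transportation inequalities via the Poincar\'e inequality]{Transportation inequalities for SDEs with measurable drift via the Poincar\'e inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bahlali, Mouchtabih and Tangpi stated Talagrand's inequality $T_2$ for the law of the solution of
\[
dX_t=b(t,X_t)\,dt+\sigma(t,X_t)\,dW_t
\]
when $b$ is measurable and $\sigma$ is elliptic and locally Sobolev. We show that this is false as stated, even for $b=0$ and smooth $\sigma$. It becomes true, on every time interval, once the local Sobolev norms of $\sigma$ are bounded uniformly in space. We prove this without Zvonkin's transformation: a Poincar\'e inequality survives Girsanov's change of measure, and stopping a density martingale at level $2$ upgrades it to $T_2$. The proof also covers bounded path-dependent drifts.
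\end{abstract}

\maketitle

\section{Introduction and main results}

Let $d\ge1$ and $T>0$, and give $\Omega=C([0,T],\R^d)$ the uniform norm. We write $P$ for the Wiener measure, $E$ for its expectation, $W$ for the coordinate process and $(\F_t)$ for the augmented filtration of $W$. Vectors and matrices carry the Euclidean norm. For Borel probability measures $\mu,\nu$ on $\Omega$, put
\[
\Wass^2(\nu,\mu)=\inf_\pi\int\|\omega-\omega'\|_\infty^2\,\pi(d\omega,d\omega'),
\qquad
H(\nu|\mu)=\int\log\frac{d\nu}{d\mu}\,d\nu ,
\]
where $\pi$ runs over the couplings of $\nu$ and $\mu$, and $H(\nu|\mu)=\infty$ unless $\nu\ll\mu$. One says that $\mu$ satisfies $T_2(C)$ if
\[
\Wass^2(\nu,\mu)\le C\,H(\nu|\mu)\qquad\text{for every }\nu .
\]
This inequality yields dimension-free Gaussian concentration \cite{Tal} and implies the Poincar\'e inequality \cite{OV}.

We study it for the law $\mu_x$ of the solution of
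\begin{equation}\label{eq:sde}
X_t=x+\int_0^tb(s,X_s)\,ds+\int_0^t\sigma(s,X_s)\,dW_s,\qquad t\in[0,T].
\end{equation}
The coefficients $b:[0,T]\times\R^d\to\R^d$ and $\sigma:[0,T]\times\R^d\to\R^{d\times d}$ are Borel. We always assume that $\sigma$ is bounded, that its weak derivative $\partial_x\sigma$ lies in $L^{2(d+1)}_{\mathrm{loc}}([0,T]\times\R^d)$, and that for some $\lambda>0$
\begin{equation}\label{eq:ell}
v^*\sigma(t,y)v\ge\lambda|v|^2\qquad\text{for all }t,y,v .
\end{equation}
Bahlali, Mouchtabih and Tangpi \cite{BMT} consider two cases.
\begin{itemize}
\item[(A)] $\sigma$ is continuous and $b$ is bounded.
\item[(B)] $\sigma$ is uniformly continuous in space, uniformly in time, and $b\in L^q([0,T];L^p(\R^d))$ with $2(d+1)\le p<\infty$, $2<q<\infty$ and $d/p+2/q<1$.
\end{itemize}
Their Theorem~1 asserts that $\mu_x$ satisfies $T_2(C)$ under (B), and under (A) for small $T$. (All our references to \cite{BMT} are to the arXiv version of March 2020.) That assertion cannot be proved as it stands, because Theorem~\ref{thm:counter} below contradicts it. We prove it under one more hypothesis, namely that the local Sobolev bound is uniform in space:
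\begin{itemize}
\item[(U)] $\displaystyle S:=\sup_{z\in\R^d}\|\partial_x\sigma\|_{L^{2(d+1)}([0,T]\times(z+[0,1]^d))}<\infty$.
\end{itemize}

\begin{theorem}\label{thm:main}
Let $T>0$ be arbitrary and assume \textup{(A)} or \textup{(B)}. Then \eqref{eq:sde} has a unique strong solution. If \textup{(U)} also holds, then
\[
\text{$\mu_x$ satisfies $T_2(C)$ for every $x\in\R^d$.}
\]
The constant $C$ depends only on $d,T,\lambda,\|\sigma\|_\infty,S$, together with $\|b\|_\infty$ in case \textup{(A)}, and with $p,q,\|b\|_{L^q(L^p)}$ and the modulus of continuity of $\sigma$ in case \textup{(B)}.
\end{theorem}

\begin{theorem}\label{thm:counter}
Let $d=1$, $b=0$ and $x=0$. There is a uniformly continuous $\sigma\in C^\infty([0,1]\times\R)$ with $\frac12\le\sigma\le\frac32$ such that, for every $T\in(0,1]$ and every $C$, the law of $(X_t)_{t\le T}$ fails $T_2(C)$.
\end{theorem}

The coefficients in Theorem~\ref{thm:counter} satisfy both (A) and (B), so (U) cannot be dropped in either case. The gap in \cite{BMT} is in the proof of Proposition~2. There Gronwall's lemma is applied after a random time change and produces a factor $e^{ct}$, where $t$ is the new time. This factor is recorded as $e^{cT}$, and $t$ is then sent to infinity. Condition (U) holds if $\sigma$ is Lipschitz in space, periodic in space or constant outside a ball, or if $\partial_x\sigma\in L^{2(d+1)}([0,T]\times\R^d)$. It places no restriction on the drift.

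Talagrand's inequality for Gaussian measures \cite{Tal} was carried over to Wiener space by Feyel and \"Ust\"unel \cite{FU}. For SDEs with Lipschitz or dissipative coefficients, it was obtained by a synchronous coupling in \cite{DGW,Ust}. The proofs we know for irregular drifts first remove the irregularity by a change of variables and then return to this coupling. This is the route of Bartl and Tangpi \cite{BT} in dimension one, of \cite{BMT}, and of Suo, Yuan and Zhang \cite{SYZ}, who obtain $T_2$ for Dini continuous drifts and $T_1$ for singular ones. The last two papers use Zvonkin's transformation and gradient estimates for parabolic equations.

We treat the drift only as a change of measure, in the same way in cases (A) and (B). The proof has two steps.
\begin{enumerate}
\item The Clark--Ocone formula for the equation \emph{without} drift, followed by the Cauchy--Schwarz inequality, gives a Poincar\'e inequality for the equation \emph{with} drift.
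\item The Poincar\'e inequality gives $T_2$ for measures with density at most $2$. A general density is stopped when its martingale reaches $2$. This has probability $O(H)$, and on that event a crude bound on the rest of the path is enough.
\end{enumerate}
Besides standard stochastic calculus and Kantorovich duality, we quote only well-posedness and Krylov's occupation estimates, as stated in Section~\ref{sec:prelim}. Well-posedness is quoted in \cite{BMT} too.

Several ingredients come from earlier work. For the Clark--Ocone approach to functional inequalities see \cite{CHL}, and for the change of measure, the BMO theory in \cite{Kaz}. The Jacobian estimate and the approximation of $\sigma$ follow Zhang \cite[Section~3]{Zh}, with the convex combinations used in \cite{BMT}. Lemma~\ref{lem:var} is a path-space version of a known inequality \cite{Jou,Led,Liu,Pey}. The closest precedent for the second step is due to Cattiaux and Guillin \cite{CG}, who reduce $T_2$ to a Poincar\'e inequality, Gaussian integrability and a condition on truncated densities. The first two alone do not imply $T_2$; see \cite{Goz}. We replace truncation by stopping, a device used for another purpose by Eldan and Lee \cite{EL}. Finally, the idea behind Theorem~\ref{thm:counter} comes from the singular transition probabilities of Fabes and Kenig \cite{FK}.

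Section~\ref{sec:proofs} proves the two theorems, and Section~\ref{sec:ex} gives examples.

\section{Transportation inequalities}\label{sec:proofs}

\subsection{Occupation estimates and change of measure}\label{sec:prelim}
We use three published results.

\smallskip
\noindent\emph{Well-posedness} \cite[Theorem 1.1]{XXZZ}. Let $\sigma$ be bounded, uniformly nondegenerate, and uniformly continuous in space uniformly in time. Suppose that $\partial_x\sigma$ and $b$ are bounded in $L^{q_1}(L^{p_1})$ and $L^{q_2}(L^{p_2})$ respectively, uniformly over unit balls in space, where $p_i,q_i\in[2,\infty)$ and $d/p_i+2/q_i<1$. Then \eqref{eq:sde} has a unique strong solution.

Under (A) or (B), this applies to $\zeta_N\sigma+(1-\zeta_N)I$, where $\zeta_N$ is a smooth cut-off equal to $1$ on the ball of radius $N$ and $|\nabla\zeta_N|\le1$. The usual localization removes the cut-off. Explosion is excluded by \eqref{eq:gauss} below with $\tau=0$, whose constants do not depend on $N$. In particular the equation
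\begin{equation}\label{eq:Y}
Y_t=x+\int_0^t\sigma(s,Y_s)\,dW_s
\end{equation}
has a unique strong solution $Y$.

\smallskip
\noindent\emph{Krylov's estimate} \cite[Chapter 2, Sections 2--3]{Kry}. Let $\xi_t=\xi_0+\int_0^t\Sigma_r\,dW_r$, where $\Sigma$ is progressive, satisfies \eqref{eq:ell} and is bounded by $\|\sigma\|_\infty$. For Borel $f\ge0$ and stopping times $\tau$ with values in $[s,t]$,
\begin{equation}\label{eq:kry}
E\Big[\int_\tau^tf(r,\xi_r)\,dr\,\Big|\,\F_\tau\Big]\le C(t-s)^{\frac d{2d+2}}\|f\|_{L^{d+1}([0,T]\times\R^d)},
\end{equation}
with $C=C(d,\lambda,\|\sigma\|_\infty)$. The power of $t-s$ comes from the case $t-s=1$ by Brownian scaling.

\smallskip
\noindent\emph{Its mixed-norm version} \cite[Theorem 2.1]{Zh}, \cite[Theorem 1.1(i)]{XXZZ}, needed only in case (B). If $\sigma$ is as in (B), $p',q'\in(1,\infty)$ and $d/p'+2/q'<2$, then
\begin{equation}\label{eq:kry2}
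E\Big[\int_s^tf(r,Y_r)\,dr\,\Big|\,\F_s\Big]\le C\|f\|_{L^{q'}([s,t];L^{p'}(\R^d))},
\end{equation}
where $C$ depends on $d,p',q',T,\lambda,\|\sigma\|_\infty$ and the modulus of continuity of $\sigma$.

\smallskip
From now on, constants depend only on the data listed in Theorem~\ref{thm:main}. Call a progressive process $\gamma\ge0$ \emph{admissible} if, for some constants $c_0,\alpha>0$,
\[
E\Big[\int_s^t\gamma_r^2\,dr\,\Big|\,\F_s\Big]\le c_0(t-s)^\alpha\qquad\text{for all }0\le s\le t\le T .
\]

\begin{lemma}\label{lem:occ}
Let $\xi$ be as in \eqref{eq:kry}. Let $g\ge0$ be Borel, with $L^{2(d+1)}$ norm at most $S$ on every set $[0,T]\times(z+[0,1]^d)$. Then $g(t,\xi_t)$ is admissible.
\end{lemma}

\begin{proof}
For $k\in\mathbb Z^d$, let $\tau_k$ be the first time in $[s,t]$ at which $\xi$ lies in $k+[0,1]^d$, and let $\tau_k=t$ if there is none. Apply \eqref{eq:kry} at $\tau_k$ to the restriction of $g^2$ to this cube, and sum over $k$:
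\[
E\Big[\int_s^tg^2(r,\xi_r)\,dr\,\Big|\,\F_s\Big]\le CS^2(t-s)^{\frac d{2d+2}}\,E\big[\#\{k:\tau_k<t\}\,\big|\,\F_s\big].
\]
The number of cubes visited is at most $(2+2\sup_{[s,t]}|\xi-\xi_s|)^d$. Its conditional mean is bounded because $\Sigma$ is bounded.
\end{proof}

The next lemma is a standard form of Khasminskii's estimate.

\begin{lemma}\label{lem:kh}
Let $\gamma$ be admissible and let $a$ be progressive with $|a|\le\gamma$. For $m>0$ and stopping times $\tau\le T$,
\[
E\Big[\exp\Big(m\sup_{\tau\le t\le T}\Big|\int_\tau^ta\cdot dW\Big|+m\int_\tau^T\gamma^2\,dt\Big)\,\Big|\,\F_\tau\Big]\le C(m,c_0,\alpha,T).
\]
\end{lemma}

\begin{proof}
Put $A_t=\int_0^t\gamma^2\,dr$. If $0\le t-s\le\delta$, successive conditioning gives $E[(A_t-A_s)^k|\F_s]\le k!\,(c_0\delta^\alpha)^k$. Choosing $mc_0\delta^\alpha=1/2$, we get $E[e^{m(A_t-A_s)}|\F_s]\le2$, and hence $E[e^{m(A_T-A_s)}|\F_s]\le2^{\lceil T/\delta\rceil}$. This extends to stopping times, since the martingale $E[e^{mA_T}|\F_s]$ is continuous.

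Let $N_t=\int_\tau^{t\vee\tau}a\cdot dW$. Doob's inequality and the Cauchy--Schwarz inequality give
\[
E\big[\sup_te^{\pm2mN_t}\big|\F_\tau\big]
\le4E\big[e^{\pm4mN_T-8m^2\langle N\rangle_T}\big|\F_\tau\big]^{1/2}E\big[e^{8m^2(A_T-A_\tau)}\big|\F_\tau\big]^{1/2}\le C .
\]
One more application of Cauchy--Schwarz finishes the proof.
\end{proof}

Set $\beta_t=(\sigma^{-1}b)(t,Y_t)$, so that $|\beta_t|\le|b(t,Y_t)|/\lambda$. The process $|\beta|$ is admissible. This is clear in case (A). In case (B), choose $q_0\in(2,q)$ with $d/p+2/q_0<1$ and apply \eqref{eq:kry2} to $|b|^2$ with $(p',q')=(p/2,q_0/2)$. H\"older's inequality in time then gives admissibility with $\alpha=2/q_0-2/q$. We shall use no other property of the drift.

Define
\[
Z_t=\exp\Big(\int_0^t\beta\cdot dW-\frac12\int_0^t|\beta|^2\,ds\Big),\qquad L_\tau=Z_T/Z_\tau,\qquad R=Z_T\,P .
\]
By Lemma~\ref{lem:kh} and Novikov's criterion, $R$ is a probability measure, and
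\begin{equation}\label{eq:L}
E[L_\tau^2+L_\tau^{-2}\,|\,\F_\tau]\le C .
\end{equation}
Under $R$, the process $B=W-\int_0^\cdot\beta\,ds$ is a Brownian motion and $(Y,B)$ solves \eqref{eq:sde}. By uniqueness in law, \emph{$\mu_x$ is the law of $Y$ under $R$.}

Write $Y^\tau=Y_{\cdot\wedge\tau}$. There are constants $\kappa,c,K>0$ such that, for all stopping times $\tau\le T$,
\begin{align}
E_R\Big[\int_\tau^T|\beta|^2\,dt\,\Big|\,\F_\tau\Big]&\le\kappa,\label{eq:bmo}\\
E_R\big[\exp\big(c\|Y-Y^\tau\|_\infty^2\big)\,\big|\,\F_\tau\big]&\le K.\label{eq:gauss}
\end{align}
Indeed, under $P$ both variables have bounded conditional second moments. For the first this follows from Lemma~\ref{lem:kh}. For the second, with $c$ small, it follows from the Gaussian tail bound for a martingale with bounded quadratic variation. Now use $E_R[\,\cdot\,|\F_\tau]=E[L_\tau\,\cdot\,|\F_\tau]$, Cauchy--Schwarz and \eqref{eq:L}.

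\subsection{The Poincar\'e inequality}
A \emph{cylinder function} is a function $F(\omega)=\Phi(\omega(t_1),\dots,\omega(t_k))$, where $\Phi$ is smooth and bounded with bounded derivatives. We put
\[
|\nabla F|(\omega)=\sum_{i=1}^k|\partial_i\Phi(\omega(t_1),\dots,\omega(t_k))|,
\]
where $\partial_i$ is the gradient in the $i$th $\R^d$-valued variable. This is the norm dual to $\max_i|y_i|$.

\begin{proposition}\label{prop:poinc}
Assume \textup{(U)} and either \textup{(A)} or \textup{(B)}. There is a constant $C_P$ such that, for every cylinder function $F$,
\begin{equation}\label{eq:poinc}
\Var_{\mu_x}(F)\le C_P\int|\nabla F|^2\,d\mu_x .
\end{equation}
\end{proposition}

\begin{proof}
Let $\sigma_n$ be mollifications of $\sigma$ in space. They satisfy \eqref{eq:ell} and (U) with the same constants, and are bounded by $\|\sigma\|_\infty$. Let $Y^n$ solve \eqref{eq:Y} with $\sigma_n$ in place of $\sigma$. The process $\beta$ and the measure $R$ are left unchanged.

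\emph{Step 1: the martingale integrand.} Let $G=F(Y^n)$. By the Clark--Ocone formula and the formula for the Malliavin derivative of a smooth SDE \cite[Sections 1.3 and 2.2]{Nua},
\[
G=EG+\int_0^Th_s\cdot dW_s,\qquad
h_s=\sigma_n(s,Y^n_s)^*\,E\Big[\sum_{i:\,t_i\ge s}J_{s,t_i}^*\,\partial_i\Phi\,\Big|\,\F_s\Big].
\]
Here $\partial_i\Phi$ is evaluated along $Y^n$, and the Jacobian $J_{s,t}$ is the invertible matrix solving
\[
J_{s,t}=I+\sum_{j=1}^d\int_s^t\partial_x\sigma_n^j(r,Y^n_r)J_{s,r}\,dW^j_r ,
\]
where $\sigma_n^j$ is the $j$th column of $\sigma_n$. By Lemma~\ref{lem:occ}, $\gamma_r=|\partial_x\sigma_n|(r,Y^n_r)$ is admissible uniformly in $n$. It\^o's formula for $\log|J_{s,t}|$ gives
\[
|J_{s,t}|\le\sqrt d\,\exp\Big(\int_s^ta\cdot dW+\frac12\int_s^t\gamma^2\,dr\Big)
\]
for a progressive process $a$ with $|a|\le\gamma$. By Lemma~\ref{lem:kh}, $\bar J_s=\sup_{t\ge s}|J_{s,t}|$ therefore satisfies $E[\bar J_s^4|\F_s]\le C$. We now insert $L_s^{1/2}L_s^{-1/2}$ in the formula for $h_s$ and use Cauchy--Schwarz and \eqref{eq:L}:
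\begin{equation}\label{eq:h}
|h_s|^2\le\|\sigma\|_\infty^2\,E\big[L_s|\nabla F|^2(Y^n)\big|\F_s\big]\,E\big[L_s^{-1}\bar J_s^2\big|\F_s\big]
\le C\,E_R\big[|\nabla F|^2(Y^n)\big|\F_s\big].
\end{equation}

\emph{Step 2: the variance under $R$.} We have $G-EG=\int_0^Th\cdot dB+\int_0^Th\cdot\beta\,ds$. Put $V_t=\int_0^t|h||\beta|\,ds$. Since $h$ is bounded by \eqref{eq:h}, $E_RV_T^2$ is finite. Fubini's theorem and \eqref{eq:bmo} give
\[
E_R\int_0^TV_t^2|\beta_t|^2\,dt=E_R\int_0^T\Big(\int_s^T|\beta_t|^2\,dt\Big)\,d(V_s^2)\le\kappa\,E_RV_T^2 .
\]
Hence
\[
E_RV_T^2=2E_R\int_0^TV|\beta||h|\,dt\le2\big(\kappa E_RV_T^2\big)^{1/2}\Big(E_R\int_0^T|h|^2\,dt\Big)^{1/2},
\]
that is, $E_RV_T^2\le4\kappa E_R\int_0^T|h|^2\,dt$. Together with \eqref{eq:h}, this yields
\begin{equation}\label{eq:poincn}
\Var_R F(Y^n)\le E_R(G-EG)^2\le(2+8\kappa)\,E_R\int_0^T|h|^2\,dt\le C_P\,E_R|\nabla F|^2(Y^n),
\end{equation}
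with $C_P$ independent of $n$.

\emph{Step 3: the limit.} Put $\Delta=Y^n-Y$ and $\Gamma_t=\int_0^1|\partial_x\sigma_n|^2(t,Y_t+\theta\Delta_t)\,d\theta$. Condition \eqref{eq:ell} is convex, so Lemma~\ref{lem:occ} applies to $Y+\theta\Delta$. Thus $E\int_0^T\Gamma\,dt\le C$. Moreover,
\[
|\sigma_n(t,Y^n_t)-\sigma(t,Y_t)|^2\le2\Gamma_t|\Delta_t|^2+2|\sigma_n-\sigma|^2(t,Y_t).
\]
By It\^o's formula and dominated convergence, $\sigma$ being continuous in space,
\[
E\Big[e^{-2\int_0^t\Gamma\,ds}|\Delta_t|^2\Big]\le2E\int_0^T|\sigma_n-\sigma|^2(s,Y_s)\,ds\longrightarrow0 .
\]
So $Y^n_t\to Y_t$ in probability under $P$, and hence under $R$. Letting $n\to\infty$ in \eqref{eq:poincn} gives \eqref{eq:poinc}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
We first deal with bounded densities, by the usual Hopf--Lax argument.

\begin{lemma}\label{lem:var}
Let $\mu$ be a probability measure on $\Omega$ which has a finite second moment and satisfies \eqref{eq:poinc}. For every bounded probability density $g$,
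\[
\Wass^2(g\mu,\mu)\le4C_P\Var_\mu(g).
\]
\end{lemma}

\begin{proof}
The polygonal interpolations of a path on finer and finer grids converge to it in $L^2(\mu)$ and in $L^2(g\mu)$. So it suffices to bound the distance between the images of the two measures under $\Pi\omega=(\omega(t_1),\dots,\omega(t_k))$, for the norm $\|y\|=\max_i|y_i|$. By Kantorovich duality, it is enough to prove
\begin{equation}\label{eq:dual}
\int u(1,\Pi\omega)\,g\,d\mu-\int u(0,\Pi\omega)\,d\mu\le2C_P\Var_\mu(g)
\end{equation}
when $u(0,\cdot)$ is bounded and Lipschitz and $u(t,y)=\inf_z\{u(0,z)+\|y-z\|^2/(2t)\}$.

The function $u$ is bounded and uniformly continuous, and the triangle inequality gives
\[
u(t+s,y+sv)\le u(t,y)+s\|v\|^2/2\qquad\text{for all }s,t\ge0\text{ and all }y,v .
\]
This inequality is preserved by averaging over forward shifts in time and shifts in space. After mollifying, we may therefore assume that $u$ satisfies it and is smooth with bounded derivatives. Differentiating at $s=0$ and optimizing over $v$, we see that $F_t=u(t,\Pi\,\cdot)$ satisfies $\partial_tF_t\le-\frac12|\nabla F_t|^2$.

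Let $g_t=g+(1-t)^2(1-g)$. Then $g_0=1$, $g_1=g$ and $g_t\ge(1-t)^2$. With $n_t=(1-t)\big\||\nabla F_t|\big\|_{L^2(\mu)}$, inequality \eqref{eq:poinc} gives
\begin{align*}
\frac d{dt}\int F_tg_t\,d\mu&\le2(1-t)\int F_t(g-1)\,d\mu-\frac{n_t^2}2\\
&\le2n_t\sqrt{C_P\Var_\mu(g)}-\frac{n_t^2}2\le2C_P\Var_\mu(g).
\end{align*}
Integrating over $[0,1]$ proves \eqref{eq:dual}.
\end{proof}

Now let $\nu=f\mu_x$ be a probability measure with $H:=H(\nu|\mu_x)<\infty$. Define
\[
M_t=E_R[f(Y)|\F_t],\qquad\tau=\inf\{t:M_t=2\}\wedge T .
\]
The martingale $M$ starts at $1$. It is continuous, because $MZ$ is a $P$-martingale of the Brownian filtration. Hence $M_\tau\le2$, with equality on $\{\tau<T\}$.

The function $\varphi(r)=r\log r-r+1$ is convex, and $\varphi(r)\ge(r-1)^2/4$ on $[0,2]$. By Jensen's inequality, $E_R\varphi(M_\tau)\le E_R\varphi(M_T)=H$. Therefore
\begin{equation}\label{eq:stop}
R(\tau<T)\le E_R(M_\tau-1)^2\le4H .
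\end{equation}

The law of $Y$ under $M_TR$ is $\nu$. Let $\nu'$ be its law under $M_\tau R$. Then $\nu'=g\mu_x$ with $g(Y)=E_R[M_\tau|Y]\le2$. Proposition~\ref{prop:poinc}, Lemma~\ref{lem:var} and \eqref{eq:stop} give
\[
\Wass^2(\nu',\mu_x)\le4C_P\,E_R(M_\tau-1)^2\le16C_PH .
\]

It remains to compare $\nu$ with $\nu'$. The measures $M_TR$ and $M_\tau R$ agree on $\F_\tau$, so the stopped path $Y^\tau$ has the same law under both. With $D=\|Y-Y^\tau\|_\infty$, the triangle inequality through this common law gives
\[
\Wass(\nu,\nu')\le E_R[M_TD^2]^{1/2}+E_R[M_\tau D^2]^{1/2}.
\]
Note that $D=0$ on $\{\tau=T\}$. For $\tilde M\in\{M_T,M_\tau\}$, Young's inequality $ry\le\varphi(r)+e^y-1$, together with \eqref{eq:gauss} and \eqref{eq:stop}, gives
\[
c\,E_R[\tilde MD^2]\le E_R\varphi(\tilde M)+E_R\big[1_{\{\tau<T\}}e^{cD^2}\big]\le H+K\,R(\tau<T)\le(1+4K)H .
\]
Altogether,
\[
\Wass(\nu,\mu_x)\le\Big(4\sqrt{C_P}+2\sqrt{(1+4K)/c}\Big)\sqrt H ,
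\]
which proves Theorem~\ref{thm:main}. \hfill$\Box$

\begin{remark}
Condition (U) was used only in Proposition~\ref{prop:poinc}. Under (A) or (B) alone, $\mu_x$ therefore satisfies $T_2(C)$ for some $C$ as soon as it satisfies a Poincar\'e inequality. The converse holds by the linearization that opens the next subsection, which applies equally to cylinder functions.
\end{remark}

\subsection{Proof of Theorem \ref{thm:counter}}
Here $d=1$, $b=0$ and $x=0$. A \emph{test function} is a nonconstant smooth $F:\R\to\R$ such that $F'$ has compact support and $F(-\infty)=0$.

Recall from \cite{OV} that $T_2(C)$ on $C([0,T],\R)$ implies
\begin{equation}\label{eq:lin}
\Var F(X_t)\le\frac C2\,EF'(X_t)^2\qquad\text{for all $t\le T$ and all test functions $F$.}
\end{equation}
To see this, write $v=\Var F(X_t)$ and let $\nu$ have density $1+\varepsilon(F(\omega(t))-EF(X_t))$ with respect to $\mu_0$. Then $H(\nu|\mu_0)=\varepsilon^2v/2+O(\varepsilon^3)$. Taylor's formula along an optimal coupling gives
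\[
\varepsilon v\le\big(EF'(X_t)^2\big)^{1/2}\,\Wass(\nu,\mu_0)+\tfrac12\|F''\|_\infty\Wass^2(\nu,\mu_0).
\]
Apply $T_2(C)$, divide by $\varepsilon$ and let $\varepsilon\downarrow0$.

The next lemma shows that arbitrarily small perturbations of $\sigma=1$ can make the constant in \eqref{eq:lin} arbitrarily large.

\begin{lemma}\label{lem:block}
Let $0<t_-<t_+\le1$, $\varepsilon\in(0,\frac12]$ and $\ell,k>0$. There are a time $t\in(t_-,t_+)$, a coefficient $\sigma$ and a test function $F$ such that
\begin{equation}\label{eq:config}
\sigma-1\in C_c^\infty\big((t_-,t)\times(\ell,\infty)\big),\qquad|\sigma-1|\le\varepsilon,\qquad\operatorname{supp}F'\subset(\ell,\infty),
\end{equation}
and $\Var F(X_t)>k\,EF'(X_t)^2$.
\end{lemma}

\begin{proof}
\emph{Step 1: a periodic diffusion.} Fix a smooth $\vartheta:\R\to[0,1]$ which equals $0$ on $(-\infty,\frac13]$ and $1$ on $[\frac23,\infty)$. For small $\eta>0$, define $\rho$ and $\bar\sigma>0$ by
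\[
\rho(r,y)=1+\eta\,\vartheta(r)e^{(1-r)/2}\cos y,\qquad
\bar\sigma(r,y)^2=1-\frac{2\eta\,\vartheta'(r)e^{(1-r)/2}\cos y}{\rho(r,y)} .
\]
Fix $\eta$ so small that $|\bar\sigma-1|\le\varepsilon$. We have $\bar\sigma=1$ for $r\notin[\frac13,\frac23]$, and a direct computation gives $\partial_r\rho=\frac12\partial_{yy}(\bar\sigma^2\rho)$.

Let $\xi^y$ solve $d\xi_r=\bar\sigma(r,\xi_r)\,dW_r$ with $\xi_0=y$. By the forward equation just checked, if $y$ is uniform on $[0,2\pi]$, then $\xi^y_1$ modulo $2\pi$ has density $\rho(1,\cdot)=1+\eta\cos$ with respect to the uniform law. Put $w(y)=1-\eta\cos y$ and $\psi(y)=E\,w(\xi_1^y)^2$. Then $\psi$ is continuous and $2\pi$-periodic, with mean
\begin{equation}\label{eq:mean}
\frac1{2\pi}\int_0^{2\pi}(1-\eta\cos y)^2(1+\eta\cos y)\,dy=1-\frac{\eta^2}2 .
\end{equation}

\emph{Step 2: increasing the ratio.} Let $(t,\sigma,F)$ satisfy \eqref{eq:config}, with $t\in(t_-,t_+)$. Since $\sigma=1$ just before time $t$, the variable $X_t$ has a positive density. So the ratio $\Var F(X_t)/EF'(X_t)^2$ is well defined and positive.

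Choose $\zeta\in C_c^\infty((\ell,\infty))$ with $0\le\zeta\le1$ and $\zeta=1$ near $\operatorname{supp}F'$. For small $\delta>0$, set $t_\delta=t+\delta^2$ and
\[
\sigma_\delta(r,y)=\sigma(r,y)+\zeta(y)\Big(\bar\sigma\Big(\frac{r-t}{\delta^2},\frac y\delta\Big)-1\Big),\qquad
F_\delta(y)=\int_{-\infty}^yF'(z)\,w(z/\delta)\,dz .
\]
The new term is supported in the time interval $(t,t_\delta)$, so $(t_\delta,\sigma_\delta,F_\delta)$ again satisfies \eqref{eq:config}. The corresponding solution $X^\delta$ equals $X$ up to time $t$. As $\delta\to0$, we have $\sup_{[t,t_\delta]}|X^\delta-X_t|\to0$ in probability, and an integration by parts shows that $F_\delta\to F$ uniformly. Hence
\[
\Var F_\delta(X^\delta_{t_\delta})\longrightarrow\Var F(X_t).
\]
On $\{X_t\in\operatorname{supp}F'\}$, and outside an event of probability $o(1)$, the process $X^\delta$ stays in $\{\zeta=1\}$ during $[t,t_\delta]$. As long as it does, $r\mapsto\delta^{-1}X^\delta_{t+\delta^2r}$ solves the equation of Step~1, started from $X_t/\delta$. Since $F'$ and $w$ are bounded and $F'$ is continuous,
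\[
EF_\delta'(X^\delta_{t_\delta})^2=E\big[F'(X_t)^2\,w(X^\delta_{t_\delta}/\delta)^2\big]+o(1)
=E\big[F'(X_t)^2\,\psi(X_t/\delta)\big]+o(1).
\]
As $X_t$ has a density, the Riemann--Lebesgue lemma and \eqref{eq:mean} show that this tends to $(1-\eta^2/2)\,EF'(X_t)^2$.

For $\delta$ small enough, the ratio is thus multiplied by at least $(1-\eta^2/4)^{-1}$. Start from $\sigma=1$ and repeat this step, with the same $\eta$, until the ratio exceeds $k$.
\end{proof}

For $j\ge1$, apply Lemma~\ref{lem:block} with $(t_-,t_+)=(2^{-j},2^{1-j})$, $\varepsilon=2^{-j}$, $k=j$ and $\ell=\ell_j$, where $\ell_1=1$ and the $\ell_{j+1}\ge\ell_j+1$ are chosen inductively below. This gives $(t_j,\sigma_j,F_j)$ and a solution $X^j$. Put
\[
\sigma=1+\sum_{j\ge1}(\sigma_j-1).
\]
The sum is locally finite on $[0,1]\times\R$, and its terms have disjoint supports. So $\sigma$ is smooth and $|\sigma-1|\le\frac12$. Moreover $\sigma-1$ is a uniform limit of compactly supported continuous functions, so $\sigma$ is uniformly continuous.

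On $[0,t_j]\times(-\infty,\ell_{j+1}]$ we have $\sigma=\sigma_j$. Thus $X_{t_j}=X^j_{t_j}$ unless $X^j$ reaches $\ell_{j+1}$ by time $t_j$. The probability of that event tends to $0$ as $\ell_{j+1}\to\infty$, and $F_j$ and $F_j'$ are bounded. Having fixed $(t_j,\sigma_j,F_j)$, we can therefore choose $\ell_{j+1}$ so large that, whatever the later choices,
\[
\Var F_j(X_{t_j})>j\,EF_j'(X_{t_j})^2 .
\]
Since $t_j\to0$, this contradicts \eqref{eq:lin} for every $T\in(0,1]$ and every $C$. \hfill$\Box$

\begin{remark}
Each $\sigma_j$ satisfies (U), and these coefficients share the same bounds and a common modulus of continuity. By \eqref{eq:lin}, the law of $X^j$ on $[0,1]$ can satisfy $T_2(C)$ only if $C>2j$. So the constant in Theorem~\ref{thm:main} has to depend on $S$.
\end{remark}

\section{Examples}\label{sec:ex}

\subsection{Path-dependent drifts}
The proof of Theorem~\ref{thm:main} never used the Markovian form of $b$.

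\begin{corollary}\label{cor:path}
Let $\sigma$ satisfy \textup{(U)} and be as in \textup{(A)} or as in \textup{(B)}. Let $b:[0,T]\times\Omega\to\R^d$ be bounded and progressively measurable. Then the law of the weak solution of
\[
dX_t=b(t,X)\,dt+\sigma(t,X_t)\,dW_t,\qquad X_0=x,
\]
satisfies $T_2(C)$, with $C$ depending only on $d,T,\lambda,\|\sigma\|_\infty,S$ and $\|b\|_\infty$.
\end{corollary}

\begin{proof}
The process $\beta_t=\sigma(t,Y_t)^{-1}b(t,Y)$ is bounded, so $|\beta|$ is admissible. By Girsanov's theorem and the well-posedness of \eqref{eq:Y}, the equation has a unique weak solution, whose law is that of $Y$ under $R$. The rest of the proof is unchanged.
\end{proof}

\subsection{Rank and quantile interactions}
Consider $n$ real particles
\[
dX^i_t=b^i(t,X^1_t,\dots,X^n_t)\,dt+\sigma^i(t,X^i_t)\,dW^i_t,\qquad i=1,\dots,n .
\]
Suppose that the $b^i$ are bounded and Borel, and that the $\sigma^i$ lie between two positive constants and are Lipschitz in space, uniformly in time. Corollary~\ref{cor:path} gives $T_2(C)$ for the law of the system, for every $T$, with $C$ depending on $n$. The drift $b^i$ may depend on the rank of the $i$th particle, as in the Atlas model \cite{BFK}, or on an empirical quantile. These are the two types of system discussed in \cite[Section~3]{BMT}.

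\subsection{It\^o processes with bounded drift}
Let $X_t=x+\int_0^tg_s\,ds+\sigma W_t$ on any filtered probability space, where $g$ is bounded and progressive and the constant matrix $\sigma$ satisfies \eqref{eq:ell}. Let $b(t,X)$ be the optional projection of $g_t$ on the filtration of $X$. By L\'evy's characterization, $\sigma^{-1}(X_t-x-\int_0^tb(s,X)\,ds)$ is a Brownian motion in that filtration. By Corollary~\ref{cor:path}, the law of the whole path $X$ satisfies $T_2(C)$ for every $T$. In \cite[Corollary~5]{BMT} this is stated for one-time marginals and small $T$.

\end{document}
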